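\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}

\begin{document}

\title{Coloring large hyperedges greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study colorings in which only the large hyperedges of a hypergraph have to be non-monochromatic, and show that for hereditary problems of this kind a greedy rule attains the optimal number of colors.
Precisely, for all $r$ and $m$ there is a constant $t$ with the following property. If every vertex subset of a $t$-uniform hypergraph can be $r$-colored without a monochromatic trace of size $m$, then the hypergraph can be $r$-colored greedily in a suitable order. The order can be found in polynomial time, and the coloring works with arbitrary lists of $r$ colors.
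For example, points in the plane can be colored from lists of size four so that no disk with many points is monochromatic. For axis-parallel squares, lists of size two suffice.

keywords: geometric hypergraph coloring, hereditary families, list coloring, greedy algorithms
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns coloring a finite set of points so that no region from a given family is monochromatic, provided that it contains many of the points. We begin with the terminology needed for the earlier results and for ours.

All hypergraphs $H=(V,E)$ are finite. We call $H$ \emph{$t$-uniform} if all of its hyperedges have size $t$, and \emph{shrinkable} if every hyperedge $e$ contains hyperedges of all sizes $1,\ldots,|e|$. A coloring of $V$ is \emph{proper} if no hyperedge is monochromatic. A finite point set $\mathcal S$ and a family of regions $\mathcal F$ define the hypergraph with hyperedges $F\cap\mathcal S$, $F\in\mathcal F$. For points in general position this hypergraph is shrinkable in most of the standard cases, including half-spaces, orthants, axis-parallel boxes and homothets of a convex body.

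A coloring theorem for $\mathcal F$ speaks about all point sets, and so also about all subsets of $\mathcal S$. This is the only feature of such theorems that we use. For $r,m\ge2$, we say that $H$ is \emph{hereditarily $(r,m)$-colorable} if every $X\subseteq V$ has an $r$-coloring in which no set $e\cap X$ with $e\in E$ and $|e\cap X|=m$ is monochromatic. The property is preserved when hyperedges are deleted, and when all hyperedges are intersected with a fixed set.

Many geometric hypergraphs are known to have this property for some constant $m$. Two colors suffice for octants and for homothets of a triangle~\cite{KP12}. Ackerman, Keszegh and Vizer~\cite{AKV} proved the same for homothets of a parallelogram, by recoloring a $4$-coloring of a generalized Delaunay triangulation. They also showed that their geometric criterion applies to no polygons other than triangles and parallelograms. Keszegh and P\'alv\"olgyi~\cite{KP19} extended the approach to get three colors for homothets of any convex polygon. For disks, four colors suffice by the Four Color Theorem, and three do not suffice for any $m$~\cite{DP22}. The survey~\cite{survey} describes many more results and their connection to cover-decomposability.

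These proofs are tailored to the regions at hand, and so are the algorithms that come with them. We ask how much follows from the mere existence of the colorings.

\begin{problem}\label{prob:general}
Let $H$ be hereditarily $(r,m)$-colorable, and consider its hyperedges of size $t$, where $t$ is a sufficiently large constant.
\begin{enumerate}[label=(\roman*)]
\item Can they be properly $r$-colored in polynomial time?
\item Can they be properly colored if every vertex has its own list of $r$ allowed colors?
\item How many colors are needed for several such hypergraphs on the same vertex set?
\end{enumerate}
\end{problem}

Without heredity the first two answers are negative: $2$-colorable $t$-uniform hypergraphs may need arbitrarily long lists, and for $t\ge3$ it is NP-hard to color them with any fixed number of colors~\cite{DRS}. Under hereditary assumptions, polynomial algorithms are known for $2$-coloring balanced hypergraphs~\cite{CE}, and for discrepancy up to a logarithmic factor~\cite{Bansal}. Cheilaris, Smorodinsky and Sulovsk\'y~\cite{CSS} derived conflict-free colorings from lists of logarithmic size. Regarding (iii), the product of the numbers of colors always suffices, and Dam\'asdi and P\'alv\"olgyi~\cite{DP21} improved this for hypergraphs that have polychromatic colorings. The result closest in spirit to ours is a recent theorem of P\'alv\"olgyi~\cite{Pal26}, by which hereditary colorability of the large hyperedges implies $\varepsilon$-nets of size $O(1/\varepsilon)$.

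We answer all three questions by showing that there is always a greedy coloring. For a linear order on $V$, write $e_{<v}:=\{u\in e: u<v\}$. A \emph{greedy scheme of width $q$} consists of a linear order on $V$ and an assignment of every hyperedge $e$ to a vertex $v\in e$ with $e_{<v}\ne\emptyset$, such that no $q+1$ hyperedges assigned to the same vertex $v$ have pairwise disjoint sets $e_{<v}$. With such a scheme and $q+1$ colors, every vertex in its turn can take care of all the hyperedges assigned to it (Lemma~\ref{lem:greedy}). A graph has a scheme of width $q$ exactly when it is $q$-degenerate.

\begin{theorem}\label{thm:main}
For all $r,m\ge2$ there is a constant $t_0:=t_0(r,m)$ such that the following holds for every fixed $t\ge t_0$. Every $t$-uniform hereditarily $(r,m)$-colorable hypergraph has a greedy scheme of width $r-1$, which can be found in polynomial time. In particular, the hypergraph can be properly colored in polynomial time from any lists of size $r$.
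\end{theorem}

In a shrinkable hypergraph, a proper coloring of the hyperedges of size $t$ is also proper on all larger hyperedges. So for shrinkable families that are closed under taking traces, the chromatic number, the list chromatic number and the greedy bound coincide on large hyperedges. Nothing of the sort is true for graphs. The same proof shows that for unions the numbers of colors add up, and need not be multiplied.

\begin{theorem}\label{thm:union}
Let $r_1,\ldots,r_k,m\ge2$ and let $t$ be a sufficiently large constant. If $H_1,\ldots,H_k$ are $t$-uniform hypergraphs on the same vertex set and $H_i$ is hereditarily $(r_i,m)$-colorable for every $i$, then their union can be properly colored in polynomial time from any lists of size $1+\sum_i(r_i-1)$. This number is best possible, even for identical lists.
\end{theorem}

For points and regions we get the following.

\begin{corollary}\label{cor:geometric}
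Let $\mathcal F$ be a family of convex bodies in $\R^d$ that contains all homothets of its members. Suppose that every finite point set has an $r$-coloring in which no member of $\mathcal F$ with at least $m$ points is monochromatic. Then every finite point set can be colored from any lists of size $r$ so that no member with at least $t_0(r,m)$ points is monochromatic.
\end{corollary}

By~\cite{AKV} and~\cite{KP19}, lists of size two therefore suffice for homothets of a parallelogram, and lists of size three for homothets of any convex polygon. For disks, lists of size four suffice, and this is optimal by~\cite{DP22}. Planarity of the Delaunay graph gives only five here~\cite{Thomassen}, since planar graphs need not be $4$-choosable~\cite{Voigt}.

Section~\ref{sec:prelim} collects our tools, including a lemma that turns arbitrary colorings of a random subset into online colorings. Section~\ref{sec:algorithm} presents the algorithm and the two structural lemmas behind it. Section~\ref{sec:discussion} discusses what the method leaves open.

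\section{Preliminaries}
\label{sec:prelim}

An \emph{incidence} is a pair $(e,v)$ with $v\in e\in E$. Running times are measured in terms of $|V|+|E|$, with all other parameters fixed. We often use that $(1-1/t)^t\ge1/4$ for $t\ge2$.

\subsection{Greedy schemes and standard tools}

The following is a form of the classical greedy bound of Tomescu and Lov\'asz, see~\cite[Chapter~4]{Berge}.

\begin{lemma}\label{lem:greedy}
Given a greedy scheme of width $q$ and lists of size $q+1$, a proper coloring from the lists can be found in polynomial time.
\end{lemma}

\begin{proof}
Color the vertices in order. At $v$, forbid a color if some hyperedge $e$ assigned to $v$ has this color on all of $e_{<v}$. Different forbidden colors come from different hyperedges with disjoint sets $e_{<v}$. Hence at most $q$ colors are forbidden, and $v$ can take another one.
\end{proof}

\begin{lemma}\label{lem:sauer}
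If $H$ is hereditarily $(r,m)$-colorable and $Y\subseteq V$, then there are at most $(|Y|+1)^{rm}$ different sets $e\cap Y$.
\end{lemma}

\begin{proof}
Every $r$-coloring of $rm$ vertices has a monochromatic subset of size $m$, so no set of $rm$ vertices is shattered. Now apply the Sauer--Shelah lemma~\cite{Sauer}.
\end{proof}

Besides the minimax theorem, we need two probabilistic facts. The first is the usual maximal inequality that follows from McDiarmid's bound on exponential moments.

\begin{lemma}[\cite{McD}]\label{lem:mcd}
Let $F_1,\ldots,F_n$ be real functions of the same independent random variables. If changing the $i$-th variable changes each $F_j$ by at most $c_i$, then
$\Ex\max_j(\Ex F_j-F_j)\le\big(\tfrac12\ln n\sum_ic_i^2\big)^{1/2}$.
\end{lemma}

\begin{lemma}[Lov\'asz Local Lemma, deterministic form~\cite{MT}]\label{lem:lll}
Consider finitely many events, each determined by a bounded number of variables from a set of independent, uniformly distributed variables with domains of bounded size. Suppose that, for a constant $d$, each event shares variables with at most $d$ others and has probability at most $1/(4(d+1))$. Then values of the variables that avoid all the events exist and can be found in polynomial time.
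\end{lemma}

\subsection{Layers and online colorings}

A \emph{weighted} $t$-uniform hypergraph comes with a positive probability distribution $\mu$ on $E$ and a positive function $w$ on $V$ such that
\[
w(v)\ge\mu(v)\quad\text{for all }v,\qquad\text{and}\qquad \sum_vw(v)\le t^3 .
\]
Here $\mu(v)$ is the measure of the hyperedges that contain $v$. Likewise, $\mu(u,v)$ will be the measure of those that contain both $u$ and $v$. Put $B:=t^8$. The \emph{layer} of $v$ is the integer $\ell(v)$ for which
\[
B^{-\ell(v)-1}<w(v)\le B^{-\ell(v)} .
\]
Thus later layers consist of lighter vertices.

Let $V_0$ be the union of the even layers, or the union of the odd layers. Let $X$ contain each vertex of $V_0$ independently with probability $1/t$. Given an $r$-coloring of $X$, let $\Phi$ be the measure of the hyperedges $e$ for which $e\cap X$ has size $m$ and is monochromatic. A rule for coloring $X$ is \emph{online} if, for every $\ell$, the colors used in layer $\ell$ depend only on the part of $X$ in the layers up to $\ell$.

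The next lemma says that seeing the later layers hardly helps. Its proof takes a union bound over the colorings of the earlier layers and telescopes over the layers. A similar device is used for a different purpose in~\cite{Pal26}.

\begin{lemma}\label{lem:online}
If a weighted $t$-uniform hypergraph is hereditarily $(r,m)$-colorable, then some online rule has $\Ex\Phi\le\sqrt{\ln r}/t$.
\end{lemma}

\begin{proof}
Let $V_1,\ldots,V_k$ be the nonempty layers in $V_0$, in increasing order, and let $X_i:=X\cap V_i$. A \emph{position} at time $i$ is an $r$-colored subset of $V_1\cup\dots\cup V_i$. Put $F_k:=\Phi$. For a position $\tau$ at time $i-1$ and $Y\subseteq V_i$, let $G_i(\tau,Y)$ be the minimum of $F_i$ over the positions obtained by adding a coloring of $Y$ to $\tau$. Let $F_{i-1}(\tau):=\Ex\, G_i(\tau,X_i)$. Choosing a minimizing coloring in every layer is an online rule with $\Ex\Phi=F_0$.

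Adding, removing or recoloring a vertex $v$ changes $\Phi$ by at most $w(v)$. By backward induction the same is true for every $F_i$ and $G_i$. Let $g_i$ be the expectation of the minimum of $F_i$ over all colorings of $X_1\cup\dots\cup X_i$. Then $g_0=F_0$, and $g_k=0$ by hereditary colorability.

Let $n_i:=|V_1|+\dots+|V_{i-1}|$, let $W_i$ be the total weight of $V_i$, and let $\theta_i:=B^{-\ell}$, where $V_i$ is layer $\ell$. Given $X_1,\ldots,X_{i-1}$, there are at most $r^{n_i}$ colorings $\tau$ of their union. By Lemma~\ref{lem:mcd},
\[
g_{i-1}-g_i\le\Ex\max_\tau\big(F_{i-1}(\tau)-G_i(\tau,X_i)\big)\le\big(\tfrac12\ln r\cdot n_i\theta_iW_i\big)^{1/2}.
\]
All our layers have the same parity. So for $u\in V_0$, the sum of $\theta_i$ over the layers after that of $u$ is at most $2B^{-\ell(u)-2}\le2w(u)/B$. Hence $\sum_in_i\theta_i\le2t^3/B$. As $\sum_iW_i\le t^3$, the Cauchy--Schwarz inequality gives $g_0\le t^3\sqrt{\ln r/B}=\sqrt{\ln r}/t$.
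\end{proof}

\section{An $r$-coloring algorithm}
\label{sec:algorithm}

We deduce Theorems~\ref{thm:main} and~\ref{thm:union} from a statement in which the order of the vertices is prescribed.

\begin{definition}[Rich arc systems]
An \emph{arc system} $N$ gives every vertex $v$ a set $N(v)\subseteq V\setminus\{v\}$. Its \emph{arcs} are the pairs $(u,v)$ with $u\in N(v)$. It \emph{respects} a linear order if $u<v$ for every arc $(u,v)$. Let $f:(0,1]\to(0,1]$ and $0<x_0\le1$. The system is \emph{$(f,x_0)$-rich} for a $t$-uniform hypergraph if, for every $x\in[x_0,1]$, every subset of a hyperedge with at least $xt$ vertices spans at least $f(x)t^2$ arcs.
\end{definition}

\begin{theorem}\label{thm:general}
For all $r,m\ge2$ and $f$ there is $x_0>0$ such that the following holds for every $D\ge1$ and every sufficiently large $t$. Let $H$ be $t$-uniform and hereditarily $(r,m)$-colorable. Given a linear order and an $(f,x_0)$-rich arc system that respects it and has $|N(v)|\le Dt$ for all $v$, one can find in polynomial time a greedy scheme of width $r-1$ with this order.
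\end{theorem}

\begin{lemma}\label{lem:sparse}
For all $r,m\ge2$ there is a function $f$ with the following property. For every $x_0>0$ there is $D$ such that, for sufficiently large $t$, every $t$-uniform hereditarily $(r,m)$-colorable hypergraph has an $(f,x_0)$-rich arc system that respects a linear order and has $|N(v)|\le Dt$ for all $v$. The system and the order can be found in polynomial time.
\end{lemma}

Theorem~\ref{thm:main} follows from these two statements and Lemma~\ref{lem:greedy}. In Theorem~\ref{thm:union}, the union is hereditarily $(\prod_ir_i,m)$-colorable. Apply Lemma~\ref{lem:sparse} to the union, and Theorem~\ref{thm:general} to each $H_i$ with the resulting system. The $k$ schemes have the same order, so together they form a scheme of width $\sum_i(r_i-1)$. Optimality is shown in Section~\ref{subsec:sharp}.

For Corollary~\ref{cor:geometric}, let $t:=t_0(r,m)$. For each hyperedge with at least $t$ points choose a body that realizes it, enlarge the body slightly so that no point is on its boundary, and fix a center in its interior. Perturb the points without changing these hyperedges, so that they leave one at a time when any chosen body is shrunk towards its center. Each of the hyperedges now contains a hyperedge of size exactly $t$ of the perturbed set, and Theorem~\ref{thm:main} applies.

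Both Theorem~\ref{thm:general} and Lemma~\ref{lem:sparse} rest on the fact that the situations in which a greedy coloring could get stuck are rare.

\begin{definition}[Conflicts]
Consider a weighted $t$-uniform hypergraph with an arc system $N$.
\begin{itemize}
\item An incidence $(e,v)$ is \emph{$\beta$-thick} if $e$ has at least $\beta t$ vertices in the layer of $v$.
\item A \emph{$\beta$-conflict} is a set of $r$ incidences $(e_1,v),\ldots,(e_r,v)$, at most one of them $\beta$-thick, such that the sets $e_i\cap N(v)$ are pairwise disjoint.
\item An arc $(u,v)$ is \emph{backward} if $\ell(u)\ge\ell(v)+2$.
\end{itemize}
\end{definition}

The model for $r=2$ is the non-$2$-colorable tree hypergraph of Pach, Tardos and T\'oth~\cite{PTT}. There a root-to-leaf path, which is spread over many levels, meets at each non-root vertex a set of siblings, which lies in one level. Two thick incidences need not cause any trouble, as the rows and columns of a grid show.

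\begin{lemma}\label{lem:conflicts}
For all $r,m\ge2$, $\varepsilon\in(0,1]$ and $f$ there is $\beta\in(0,1)$ such that the following holds for sufficiently large $t$. Let $H$ be a weighted $t$-uniform hereditarily $(r,m)$-colorable hypergraph with an $(f,\beta)$-rich arc system. Suppose that the sum of $\mu(u,v)$ over the backward arcs is at most $\beta t^2$. Then there is a set $Z$ of incidences that meets every $\beta$-conflict and satisfies $\sum_{(e,v)\in Z}\mu(e)\le\varepsilon t$.
\end{lemma}

We first derive Theorem~\ref{thm:general} from Lemma~\ref{lem:conflicts}. Then we prove Lemmas~\ref{lem:conflicts} and~\ref{lem:sparse}, and end the section with examples.

\subsection{Proof of Theorem~\ref{thm:general}}

Let $\varepsilon:=1/(24r)$, take $\beta$ from Lemma~\ref{lem:conflicts}, and put $x_0:=\varepsilon\beta$ and $g:=f(x_0)/2$. We use a linear program with variables in $[0,1]$: a variable $\lambda(u,v)$ for every arc, and variables $y(e,v)$ and $z(e,v)$ for every incidence. The constraints are
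\begin{align}
\sum_v\lambda(u,v)&\le t^{11}&&\text{for every vertex }u,\label{lp1}\\
\sum_{u\in e\cap N(v)}\lambda(u,v)&\ge gt\cdot y(e,v)&&\text{for every incidence }(e,v),\label{lp2}\\
\sum_{i=1}^rz(e_i,v)+\sum_{i=1}^{r-1}y(e_i,v)&\ge1,\label{lp3}\\
\sum_{v\in e}z(e,v)&\le3\varepsilon t&&\text{for every hyperedge }e.\label{lp4}
\end{align}
Constraint~\eqref{lp3} is imposed for every $v$ and every ordered $r$-tuple of distinct hyperedges containing $v$ whose intersections with $N(v)$ are pairwise disjoint.

\begin{proposition}
This linear program is feasible.
\end{proposition}

\begin{proof}
By the minimax theorem it is enough, for every distribution $\mu$ on $E$, to satisfy \eqref{lp1}--\eqref{lp3} and the $\mu$-average of~\eqref{lp4}. Set $z=1$ and $y=0$ on the incidences of hyperedges of measure zero. Then discard these hyperedges and the vertices with $\mu(v)=0$, and use the weights $w(v):=\mu(v)$, whose sum is $t$.

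Call an arc $(u,v)$ \emph{rare} if $\mu(u,v)<\mu(v)/t^2$. The sum of $\mu(u,v)$ over the rare arcs is at most $\sum_vDt\cdot\mu(v)/t^2=D$. A backward arc has $\mu(u)<\mu(v)/B$, so it is rare. Thus Lemma~\ref{lem:conflicts} applies for large $t$ and gives a set $Z$.

Set $\lambda=1$ on the remaining arcs with $\mu(u,v)\ge\mu(u)/t^{10}$, and $\lambda=0$ on all other arcs. Since $\sum_v\mu(u,v)\le t\mu(u)$, constraint~\eqref{lp1} holds. Note that an arc inside a layer is rare or has $\lambda=1$. Set $y=1$ wherever~\eqref{lp2} allows it, and $y=0$ elsewhere. Set $z=1$ on $Z$ and on the $\beta$-thick incidences with $y=0$, and $z=0$ elsewhere. If all the $z$-terms in~\eqref{lp3} vanish, then the $r$ incidences do not form a $\beta$-conflict. So two of them are $\beta$-thick, both have $y=1$, and~\eqref{lp3} holds.

It remains to count the $\beta$-thick incidences with $y=0$. Suppose that some layer contains $x_0t$ or more vertices $v\in e$ with $y(e,v)=0$. They span at least $2gt^2$ arcs, of which at most $gt^2$ have $\lambda=1$. So $e$ spans at least $gt^2$ rare arcs. Such hyperedges have measure at most $D/(gt^2)\le\varepsilon$. In any other hyperedge the $\beta$-thick incidences lie in at most $1/\beta$ layers, so at most $x_0t/\beta=\varepsilon t$ of them have $y=0$. Together with $Z$, this gives an average of at most $3\varepsilon t$ in~\eqref{lp4}.
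\end{proof}

The program has polynomial size, and we compute a solution. Call an incidence \emph{usable} if $z<1/(2r)$, and \emph{local} if $y\ge1/(2r)$. Constraint~\eqref{lp3} implies the following.
\begin{itemize}
\item[$(*)$] If $r$ distinct usable incidences $(e_i,v)$ have pairwise disjoint sets $e_i\cap N(v)$, then at least two of them are local.
\end{itemize}
Put $h:=g/(8r)$, and let $T(u)$ be the set of vertices $v$ such that $(u,v)$ is an arc with $\lambda(u,v)\ge2h$. By~\eqref{lp1} we have $|T(u)|\le t^{11}/(2h)$. If $(e,v)$ is local, then the sum in~\eqref{lp2} is at least $4ht$, so $v\in T(u)$ for at least $2ht$ vertices $u\in e\cap N(v)$.

We assign the hyperedges in two rounds. In the first round, every hyperedge $e$ that has a usable, non-local incidence $(e,v)$ with $e\cap N(v)\ne\emptyset$ is assigned to one such vertex $v$.

Let $e$ be a hyperedge that is left for the second round. By~\eqref{lp4}, at most $t/4$ of its incidences are not usable. The vertices $v\in e$ with $e\cap N(v)=\emptyset$ span no arc, so there are fewer than $x_0t\le t/4$ of them. Hence $e$ has at least $t/2$ usable local incidences. By averaging, there is a vertex $u=u(e)\in e$ such that at least $ht$ of them have their vertex in $T(u)$. Let $F(e)$ be the set of vertices $v\in e\cap T(u)$ such that
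\begin{itemize}
\item $|e\cap N(v)|\ge ht$, and
\item there are no hyperedges $e_1,\ldots,e_{r-1}$, assigned to $v$ in the first round, such that $e,e_1,\ldots,e_{r-1}$ have pairwise disjoint intersections with $N(v)$.
\end{itemize}
By $(*)$ we have $|F(e)|\ge ht$.

Now let every vertex $v$ with $N(v)\neq\emptyset$ choose a \emph{parent} from $N(v)$, uniformly and independently. Let $A_e$ be the event that no vertex of $F(e)$ has its parent in $e$. Then
\[
\Pr(A_e)\le(1-h/D)^{ht}\le\exp(-h^2t/D).
\]
Let $Y(u):=T(u)\cup\bigcup_{v\in T(u)}N(v)$. For large $t$ we have $|Y(u)|\le t^{13}$. The event $A_e$ is determined by $u=u(e)$ and $e\cap Y(u)$. So, by Lemma~\ref{lem:sauer}, at most $(t^{13}+1)^{rm}$ \emph{different} events belong to any one vertex $u$. Events that belong to $u$ and $u'$ can share a variable only if $T(u)\cap T(u')\ne\emptyset$, and then $u'\in Y(u)$. After removing repetitions, each event therefore shares variables with at most $t^{13}(t^{13}+1)^{rm}$ others. For large $t$, Lemma~\ref{lem:lll} finds parents for which no $A_e$ occurs. We assign $e$ to a vertex of $F(e)$ whose parent is in $e$.

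Since $N$ respects the order, $e_{<v}\supseteq e\cap N(v)\ne\emptyset$ whenever $e$ is assigned to $v$. Suppose that $r$ hyperedges assigned to $v$ have pairwise disjoint sets $e_{<v}$. By $(*)$, they are not all from the first round. By the definition of $F(e)$, it is also impossible that exactly one of them is from the second round. But two hyperedges from the second round both contain the parent of $v$. This contradiction shows that the scheme has width $r-1$.\hfill$\square$

\subsection{Conflicts are rare}

Here we prove Lemma~\ref{lem:conflicts}. The idea is to follow conflicts whose $i$-th hyperedge has so far received only color $i$, for every $i$. If the common vertex is sampled, then any color it gets extends one of these $r$ monochromatic sets. We then move along that hyperedge to a later conflict and repeat.

\paragraph{Constants.}
For $0<\delta\le1$ and $0<\eta\le\delta/(2r)$ define
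\begin{gather*}
\alpha:=\frac{\delta}{12r},\qquad x:=\frac{\alpha\eta}{3},\qquad\gamma:=\frac{\alpha f(x)}2,\qquad\varphi:=\frac{\alpha\delta}{64}\Big(\frac{\alpha\eta}m\Big)^m,\\
\sigma:=\min\Big\{\frac{f(x)}{8r},\frac{\varphi}{2r}\Big\},\qquad\delta^+:=\frac{\gamma\varphi}{2\cdot4^r(m+1)^r},\qquad\eta^+:=\min\Big\{\sigma^2,\frac{\delta^+}{2r}\Big\}.
\end{gather*}
Let $J:=2\cdot r!\,(m^r+1)$, $\delta_1:=\varepsilon/(r2^{J+2}4^r)$ and $\eta_1:=\delta_1/(2r)$. Let $(\delta_{j+1},\eta_{j+1})$ be the pair $(\delta^+,\eta^+)$ obtained from $(\delta_j,\eta_j)$. Both sequences decrease. Let $\beta$ be the smallest of the numbers $x$ and $\alpha f(x)/4$ obtained from the pairs $(\delta_j,\eta_j)$ with $j\le J$. In particular, $\beta\le\eta_J$. We take $t$ large in terms of all these constants.

\paragraph{A packing of conflicts.}
Give the $\beta$-conflicts nonnegative masses $\nu$ of maximum total, subject to the condition that the conflicts containing an incidence $(e,v)$ have mass at most $\mu(e)$. The total mass is at most $t$. Let $Z$ be the set of incidences for which the condition is tight. Then $Z$ meets every conflict, and $\sum_{(e,v)\in Z}\mu(e)$ is at most $r$ times the total mass. So we assume that the total mass exceeds $\varepsilon t/r$, and seek a contradiction.

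Let $b_j(e,v)$ be the largest integer $b\le\ell(v)$ such that $e$ has at least $\eta_jt$ vertices in the layers $b,\ldots,\ell(v)$, or $-\infty$ if there is none. Thus $b_j(e,v)=\ell(v)$ exactly when $(e,v)$ is $\eta_j$-thick. For a conflict and an index $j\le J$, list the incidences in nondecreasing order of $b_j$. Record this list, and whether its last member is $\eta_j$-thick. There are at most $2\cdot r!$ possible records, so some record occurs for a set of $m^r+1$ indices. We write the conflict as $\kappa=(v;e_1,\ldots,e_r)$ in the order of that record.

Classify the conflicts by this set of indices, by the recorded thickness, and by the parity of $\ell(v)$. There are at most $2^{J+2}$ classes. From now on we keep only one class, of mass at least $4^r\delta_1t$. Let $j_0<\dots<j_{m^r}$ be its indices. If the last incidence was recorded as thick, we are in the \emph{thick case}, and we call $1,\ldots,r-1$ the \emph{thin} colors. Otherwise all of $1,\ldots,r$ are thin. For $j=j_n$ with $n<m^r$, every conflict satisfies:
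\begin{enumerate}[label=(P\arabic*)]
\item $b_j(e_1,v)\le\dots\le b_j(e_r,v)$.
\item If $c$ is thin, then $e_c$ has fewer than $\eta_{j+1}t$ vertices in the layer of $v$.
\item In the thick case, $e_r$ has at least $\eta_jt$ vertices in the layer of $v$.
\end{enumerate}
In the thick case, (P2) holds because at most one incidence is $\beta$-thick. In the other case it holds because no incidence is $\eta_{j_{n+1}}$-thick.

\paragraph{States.}
Let $V_0$ be the union of the layers of the chosen parity. Sample $X\subseteq V_0$ and color it with $1,\ldots,r$ by the online rule of Lemma~\ref{lem:online}. Let $a\in\{0,\ldots,m\}^r$. A conflict $(v;e_1,\ldots,e_r)$ has \emph{state $a$ before layer $\ell$} if, for every $i$, exactly $a_i$ vertices of $e_i\cap X$ lie in layers smaller than $\ell$, and all of them have color $i$. Let $M(a)$ be the expected mass of the conflicts that have state $a$ before the layer of their own vertex.

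With probability at least $4^{-r}$, the set $X$ misses all the hyperedges of a given conflict. Hence $M(0,\ldots,0)\ge\delta_1t$. On the other hand,
\begin{equation}\label{eq:end}
M(a)\le4t\,\Ex\Phi\le4\sqrt{\ln r}\qquad\text{if }a_i=m\text{ for some }i.
\end{equation}
Indeed, given that a conflict has this state, with probability at least $1/4$ the hyperedge $e_i$ gets no further vertex of $X$ and is counted by $\Phi$. Moreover, the conflicts that involve a hyperedge $e$ have mass at most $t\mu(e)$.

\begin{proposition}\label{prop:step}
Let $j=j_n$ with $n<m^r$. If all entries of $a$ are smaller than $m$ and $M(a)\ge\delta_jt$, then $M(a')\ge\delta_{j+1}t$ for some lexicographically larger state $a'$.
\end{proposition}

Only $m^r$ states have all their entries smaller than $m$. Starting from $(0,\ldots,0)$, at most $m^r$ applications of Proposition~\ref{prop:step} therefore lead to a state $a$ with an entry $m$ and $M(a)\ge\delta_Jt$. For large $t$ this contradicts~\eqref{eq:end}. So it remains to prove the proposition.

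Write $\delta,\eta,b$ for $\delta_j,\eta_j,b_j$, and let $\alpha,x,\gamma,\varphi,\sigma$ be the corresponding constants. Call a conflict $(v;e_1,\ldots,e_r)$ \emph{good} if it has state $a$ before $\ell(v)$, and no $e_i$ has a vertex of $X$ in a layer strictly between $b(e_i,v)$ and $\ell(v)$. These layers contain fewer than $\eta t$ vertices of $e_i$. Hence the expected mass of the good conflicts is at least $\delta t-r\eta t\ge\delta t/2$.

Let $c$ be thin. A conflict $\kappa'=(v';e'_1,\ldots,e'_r)$ is a \emph{$c$-successor} of an incidence $(e,u)$ if
\begin{enumerate}[label=(S\arabic*)]
\item $e'_c=e$, $u\in N(v')$ and $\ell(u)<\ell(v')$;
\item $e'_1\cup\dots\cup e'_r$ has fewer than $\sigma t$ vertices in the layer of $u$;
\item before layer $\ell(u)$, the conflict $\kappa'$ has a state $\bar a$ with $\bar a_i=a_i$ for $i\le c$ and $\bar a_i\le a_i$ for $i>c$.
\end{enumerate}
The incidence $(e,u)$ is \emph{$c$-ready} if its $c$-successors have mass at least $\gamma t\mu(e)$. A conflict $(v;e_1,\ldots,e_r)$ is \emph{ready} if it is good and $(e_c,v)$ is $c$-ready for every thin $c$. As the coloring rule is online, this depends only on the part of $X$ in the layers smaller than $\ell(v)$.

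\begin{proposition}\label{prop:ready}
The expected mass of the ready conflicts is at least $\delta t/4$.
\end{proposition}

\begin{proof}
Fix $X$ and a thin color $c$. We show that the good conflicts for which $(e_c,v)$ is not $c$-ready have mass at most $3\alpha t$. This suffices, since $3r\alpha=\delta/4$.

The hyperedges that span more than $f(x)t^2/4$ backward arcs have measure at most $4\beta/f(x)\le\alpha$. The conflicts in which $e_c$ is one of them have mass at most $\alpha t$. Let $e$ be any other hyperedge. Call $u\in e$ \emph{active} if the good conflicts with vertex $u$ and $e_c=e$ have mass at least $\alpha\mu(e)$. Summed over all $e$, the inactive vertices account for mass at most $\alpha t$. Active vertices lie in $V_0$, and by (P2) each layer contains at most $\sigma^2t$ of them.

Partition the layers into at most $3/\eta$ intervals, called \emph{blocks}, each of which is a single layer or contains fewer than $\eta t$ vertices of $e$. To do so, sort $e$ by layers and make a single-layer block at every $\lceil\eta t\rceil$-th vertex. Suppose that $\kappa'=(v';e'_1,\ldots,e'_r)$ is good, $e'_c=e$, and $u\in e$ lies in the block of $v'$ with $\ell(u)<\ell(v')$. Then $b(e,v')<\ell(u)$, and (P1) gives $b(e'_i,v')<\ell(u)$ for all $i\le c$. Since $\kappa'$ is good, these $e'_i$ have no vertex of $X$ in the layers $\ell(u),\ldots,\ell(v')-1$. So (S3) holds.

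Let $S$ be the set of active vertices $u$ in one block for which $(e,u)$ is not $c$-ready, and suppose that $|S|\ge xt$. Then $S$ spans at least $\frac34f(x)t^2$ arcs $(u,v')$ that are not backward. By parity, they satisfy $\ell(u)\le\ell(v')$. For each $v'\in S$ choose a random good conflict $\kappa'$ with vertex $v'$ and $e'_c=e$, with probability proportional to its mass. Whatever the choice, (S2) fails in at most $r/\sigma$ layers. So at most
\[
(1+r/\sigma)\sigma^2t\le2r\sigma t\le f(x)t/4
\]
vertices $u\in S$ violate (S2) or lie in the layer of $v'$. Thus for at least $f(x)t^2/2$ arcs $(u,v')$ in $S$, the conflict chosen for $v'$ is a $c$-successor of $(e,u)$. Consequently, for some $u\in S$ the expected number of chosen $c$-successors is at least $f(x)t/2$. A conflict $\kappa'$ is chosen with probability at most $\nu(\kappa')/(\alpha\mu(e))$. So the $c$-successors of $(e,u)$ have mass at least $\alpha\mu(e)f(x)t/2=\gamma t\mu(e)$, contrary to the definition of $S$.

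Hence $e$ has at most $(3/\eta)xt=\alpha t$ active vertices $u$ for which $(e,u)$ is not $c$-ready. Summed over all $e$, they account for mass at most $\alpha t$.
\end{proof}

We say that a ready conflict \emph{fires} if its vertex belongs to $X$ and receives a thin color.

\begin{proposition}\label{prop:fire}
The expected mass of the conflicts that fire is at least $\varphi$.
\end{proposition}

\begin{proof}
If all colors are thin, then a ready conflict fires with conditional probability $1/t$, and we get at least $\delta/4\ge\varphi$.

Consider the thick case. Let $R(e,\ell)$ be the set of vertices $u\in e$ in layer $\ell$ such that the ready conflicts with vertex $u$ and $e_r=e$ have mass at least $\alpha\mu(e)$. This set is determined by the layers smaller than $\ell$. Call the pair $(e,\ell)$ \emph{full} if $|R(e,\ell)|\ge\alpha\eta t$. By (P3), for each $e$ at most $1/\eta$ of the sets $R(e,\ell)$ are nonempty. So the ready conflicts have mass at most $2\alpha t+t\sum_{(e,\ell)\text{ full}}\mu(e)$. By Proposition~\ref{prop:ready},
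\[
\Ex\sum_{(e,\ell)\text{ full}}\mu(e)\ge\delta/4-2\alpha\ge\delta/8 .
\]

If $(e,\ell)$ is full, then $e\cap X$ has exactly $a_r$ vertices before layer $\ell$, all of color $r$. Let $i:=m-a_r$, so $1\le i\le m$. With conditional probability at least
\[
\frac14\binom{|R(e,\ell)|}{i}t^{-i}\ge\frac14\Big(\frac{\alpha\eta}m\Big)^m
\]
the rest of $e\cap X$ consists of exactly $i$ vertices of $R(e,\ell)$. For a given $e$ this happens for at most one $\ell$. When it happens, either these $i$ vertices all get color $r$ and $e$ is counted by $\Phi$, or conflicts with $e_r=e$ of mass at least $\alpha\mu(e)$ fire. Therefore the expected mass that fires is at least
\[
\alpha\Big(\frac\delta{32}\Big(\frac{\alpha\eta}m\Big)^m-\Ex\Phi\Big)=2\varphi-\alpha\,\Ex\Phi ,
\]
which is at least $\varphi$ for large $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
For every ready conflict $\kappa=(v;e_1,\ldots,e_r)$ and every thin $c$, choose a random $c$-successor $\kappa^c$ of $(e_c,v)$ with probability proportional to its mass. These choices are made before layer $\ell(v)$ is sampled, and they do not affect the coloring. We say that $\kappa$ \emph{advances} if it fires, $v$ gets color $c$, and $v$ is the only vertex of $X$ that the hyperedges of $\kappa^c$ have in the layers from $\ell(v)$ on.

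By (S2), the conditional probability that $v\in X$ and the hyperedges of some $\kappa^c$ contain another vertex of $X$ in layer $\ell(v)$ is at most $r\sigma/t$. The total mass is at most $t$, so this excludes an expected mass of at most $r\sigma\le\varphi/2$. Once layer $\ell(v)$ is colored, the later layers of $X$ miss the hyperedges of $\kappa^c$ with probability at least $4^{-r}$. By Proposition~\ref{prop:fire}, the expected mass that advances is at least $4^{-r}\varphi/2$.

Suppose that $\kappa$ advances, and write $\kappa^c=\kappa'=(v';e'_1,\ldots,e'_r)$. Since $v\in e'_c\cap N(v')$, the vertex $v$ is in no other $e'_i$. So before layer $\ell(v')$ the conflict $\kappa'$ has the state obtained from $\bar a$ in (S3) by adding one to entry $c$. This state is lexicographically larger than $a$.

Finally, $X$ and $\kappa'$ determine $v$: it is the vertex of largest layer in $X\cap(e'_1\cup\dots\cup e'_r)$. So they also determine its color $c$ and the hyperedge $e_c=e'_c$. The conflicts $\kappa$ that contain $(e_c,v)$ have mass at most $\mu(e_c)$, and each of them chooses $\kappa^c=\kappa'$ with probability at most $\nu(\kappa')/(\gamma t\mu(e_c))$. It follows that
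\[
\frac{4^{-r}\varphi}2\le\frac1{\gamma t}\sum_{a'}M(a'),
\]
where the sum is over the states that are lexicographically larger than $a$. There are at most $(m+1)^r$ of them, so one has $M(a')\ge\delta^+t=\delta_{j+1}t$.
\end{proof}

This completes the proof of Lemma~\ref{lem:conflicts}.

\subsection{Sparse rich arc systems exist}

We now prove Lemma~\ref{lem:sparse}. Let $H$ be $t$-uniform and hereditarily $(r,m)$-colorable. The main step is to show that two random hyperedges through a random vertex have a large expected intersection.

\begin{proposition}\label{prop:overlap}
For every $x\in(0,1]$ there is $c:=c(x)\in(0,1)$, depending also on $r$ and $m$, such that the following holds for large $t$. Let $s:=\lceil xt\rceil$, and consider any probability distribution on the pairs $(e,S)$ with $e\in E$, $S\subseteq e$ and $|S|=s$. Put $p(v):=\Pr(v\in S)$ and $p(u,v):=\Pr(u,v\in S)$. Then, with the convention $0/0=0$,
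\[
\sum_{u\ne v}\frac{p(u,v)^2}{p(v)}\ge ct^2 .
\]
\end{proposition}

\begin{proof}
If the sum were small, a random trace of $H$ would violate Lemma~\ref{lem:conflicts}. Take $\beta$ from that lemma for $\varepsilon=1/4$ and the function $f_0(y):=y^2/4$. Fix $L\ge48$ such that the lemma holds for $L$-uniform hypergraphs and $\beta L>4\sqrt L+2$. In this proof, layers are defined with $B:=L^8$. Put
\[
K:=2(2/x)^LB^{L^2},\qquad\zeta:=\frac1{100rKL^2},\qquad c:=\frac{\zeta x^2}{8L^2},
\]
and suppose that the sum is less than $ct^2$. For $i=1,\ldots,L$ define
\[
\rho_i:=\frac{B^{-i}}t,\qquad w_i(v):=\frac{6L\,p(v)}{s\rho_i}.
\]

Choose $(e,S)$ from the given distribution, and then a uniformly random sequence $U=(u_1,\ldots,u_L)$ of distinct vertices of $S$. Call the triple $(e,S,U)$ \emph{typical} if
\begin{enumerate}[label=(T\arabic*)]
\item $p(u_i,u_j)\le\zeta p(u_j)$ for all $i\ne j$, and
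\item no layer contains more than $2\sqrt L+1$ of the weights $w_1(u_1),\ldots,w_L(u_L)$.
\end{enumerate}
The expectation of $p(u_i,u_j)/p(u_j)$ is at most $ct^2/(s(s-1))\le2c/x^2$. By Markov's inequality, (T1) fails with probability at most $2cL^2/(\zeta x^2)=1/4$. Next, $w_i(u_i)$ and $w_j(u_j)$ share a layer exactly when the layer of $w_1(u_i)$ minus the layer of $w_1(u_j)$ equals $i-j$. This difference has the same distribution for all $i\ne j$, so for fixed $i$ these probabilities add up to at most one. Thus, with probability at least $3/4$, at most $4L$ ordered pairs share a layer, which implies (T2). So a triple is typical with probability at least $1/2$.

Independently for each vertex, give it label $i$ with probability $\rho_i$, for $i=1,\ldots,L$, and otherwise no label. Let $X$ be the set of labeled vertices, and put $w(v):=w_i(v)$ if $v$ has label $i$. A typical triple \emph{survives} if $e\cap X=\{u_1,\ldots,u_L\}$ and each $u_i$ has label $i$. This has probability
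\[
\pi:=\Big(1-\sum_i\rho_i\Big)^{t-L}\prod_i\rho_i\ge\frac12\prod_i\rho_i .
\]
Give each surviving triple the mass $\Pr(e,S,U)/\pi$. The expected total mass is at least $1/2$. For each $(e,S)$ at most one triple survives. Its mass is at most $K\Pr(e,S)$, because $s(s-1)\cdots(s-L+1)\ge(xt/2)^L$ for large $t$. Together with (T1), this shows that for all $u\neq v$
\begin{equation}\label{eq:codegree}
\text{the surviving triples with $u,v\in U$ have mass at most }K\zeta p(v).
\end{equation}

Call $v\in X$ \emph{overloaded} if the surviving triples with $v\in U$ have mass greater than $w(v)$. Condition on the survival of $(e,S,U)$, let $v=u_i$, and consider the surviving triples $(e',S',U')$ with $v\in U'$. By~\eqref{eq:codegree}, those for which $U'$ contains another vertex of $U$ have mass at most $LK\zeta p(v)\le p(v)/(s\rho_i)$. The others have $v$ in position $i$, and the triples with $v$ in position $i$ have total probability $p(v)/s$. A triple whose sequence meets $U$ only in $v$ survives with conditional probability at most $\prod_{j\ne i}\rho_j\le2\pi/\rho_i$. So the expected mass at $v$ is at most $3p(v)/(s\rho_i)=w(v)/(2L)$. By Markov's inequality, with conditional probability at least $1/2$ no vertex of $U$ is overloaded.

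Delete the triples for which $U$ has an overloaded vertex, and let $M$ be the remaining mass. Then $\Ex M\ge1/4$. The total weight $W:=\sum_{v\in X}w(v)$ has expectation $\sum_{v,i}\rho_iw_i(v)=6L^2$. Hence we can fix an outcome with $W<48L^2M$.

The vertex sets of the remaining sequences $U$ form an $L$-uniform hypergraph $H'$ on their union. They are sets of the form $e\cap X$, so $H'$ is hereditarily $(r,m)$-colorable. Dividing all masses and weights by $M$ makes $H'$ a weighted hypergraph, as $48L^2\le L^3$. Each new layer meets at most two old ones, so by (T2) no incidence is $\beta$-thick. The arc system $N(v):=\{u\ne v:\ell(u)\le\ell(v)\}$ has no backward arcs. It contains an arc on every pair of vertices, so it is $(f_0,\beta)$-rich. Let $Z$ be the set given by Lemma~\ref{lem:conflicts}.

Among the hyperedges $U\ni v$ of $H'$ with $(U,v)\notin Z$, there are no $r$ that pairwise meet only in $v$. Taking a maximal family with this intersection property, we find fewer than $rL$ vertices other than $v$ that together meet all these hyperedges. By~\eqref{eq:codegree}, their measure is at most $rLK\zeta p(v)/M\le rLK\zeta w(v)/M$. Summing over all incidences of $H'$ gives
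\[
L\le\frac L4+rLK\zeta\cdot48L^2<\frac L4+\frac L2,
\]
a contradiction.
\end{proof}

Fix $x$, and let $s$ and $c$ be as above. Consider the linear program with variables $\xi(u,v)\in[0,1]$ for $u\ne v$ and the constraints
\[
\sum_u\xi(u,v)\le t\quad\text{for all }v,\qquad\sum_{u,v\in S,\ u\ne v}\xi(u,v)\ge ct^2\quad\text{for all pairs }(e,S).
\]
For any distribution on the pairs $(e,S)$, the choice $\xi(u,v)=p(u,v)/p(v)$ satisfies the first family of constraints. By Proposition~\ref{prop:overlap} it satisfies the second family on average. So the program is feasible by the minimax theorem, and for fixed $t$ we can solve it in polynomial time.

Let $G_x$ be the graph that joins $u$ and $v$ if $\xi(u,v)\ge c/2$ or $\xi(v,u)\ge c/2$. Any $n$ vertices span at most $2tn/c$ edges of $G_x$, while every set $S$ spans at least $ct^2/4$ edges. Let $G$ be the union of the graphs $G_{1/i}$ for $i\le\lceil1/x_0\rceil$, and put $D:=\sum_i4/c(1/i)$. Every nonempty subgraph of $G$ has a vertex of degree at most $Dt$. So we can order the vertices such that each $v$ has at most $Dt$ earlier neighbors. Let $N(v)$ be the set of these neighbors. This system is $(f,x_0)$-rich for $f(x):=c(1/\lceil1/x\rceil)/4$, a function that does not depend on $x_0$. This proves Lemma~\ref{lem:sparse}.\hfill$\square$

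\subsection{The assumptions and the number of colors cannot be improved}
\label{subsec:sharp}

The passage from $m$ to a larger size $t$ is needed. Complete bipartite graphs are hereditarily $(2,2)$-colorable, but their list chromatic number is unbounded~\cite{ERT}.

Heredity is needed too. Take a complete $t$-partite $t$-uniform hypergraph, which is $2$-colorable. In each part, let every $r$-subset of a palette of $t(r-1)+1$ colors occur as a list. A coloring from the lists misses at most $r-1$ colors in each part. So some color appears in all parts, and there is a monochromatic hyperedge.

To see that Theorem~\ref{thm:union} is optimal we use a variant of the tree hypergraph. Let $q:=\sum_i(r_i-1)$ and take a complete $q$-ary tree of depth $qt$. For a path starting at the root and for $j\le q$, consider the nodes at which the path continues to the $j$-th child. Whenever there are exactly $t$ such nodes, make them a hyperedge of \emph{kind} $j$. Given a $q$-coloring, walk down from the root, going to the $j$-th child from every node of color $j$. This produces a monochromatic hyperedge, so $q+1$ colors are needed. Now distribute the kinds among $H_1,\ldots,H_k$, giving $r_i-1$ of them to $H_i$. Any set $X$ of nodes can be $r_i$-colored from the top down as follows. For each kind $j$ of $H_i$, a node $v$ avoids the color of the last node of $X$ at which the path to $v$ goes to the $j$-th child. Thus $H_i$ is hereditarily $(r_i,m)$-colorable for every $m\ge2$.

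\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:main} handles hyperedges of one size, and all larger ones only through shrinkability. Translates of a convex body and the dual hypergraphs of cover-decomposition problems need not be shrinkable. We therefore leave the following question.

\begin{problem}
Suppose that every vertex subset of $H$ has an $r$-coloring with no monochromatic trace of size at least $m$. Do the hyperedges of size at least $t$ have a greedy scheme of width $r-1$, for some $t$ that depends only on $r$ and $m$?
\end{problem}

Our proof does not extend directly, since it samples all vertices with the same probability $1/t$. It would also be interesting to know whether a greedy scheme of width $r-1$ can always be replaced by an $(r-1)$-degenerate graph that has an edge inside every large hyperedge. For $r=2$ this would say that a forest always explains $2$-colorability, as it does for octants~\cite{KP12}.

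The constant $t_0(r,m)$ that we obtain is enormous, and we do not know whether it can be polynomial in $m$ for fixed $r$. Finally, our results concern proper colorings only. They do not settle whether hereditary $2$-colorability implies that hyperedges of size $O(k)$ can be made to contain all of $k$ colors, see~\cite{survey,Pal26}.

\end{document}
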